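\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\av}{\alpha^\vee}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Multiplicity free $\U(2)$-actions and polygons}
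\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit global models for all compact, connected multiplicity free Hamiltonian $\U(2)$-manifolds of dimension six, and prove that two of them are diffeomorphic if and only if their integral cohomology rings are isomorphic. For trivial principal isotropy group we read off the diffeomorphism classification from the momentum polygon.
\end{abstract}

\maketitle

\section{Introduction}

The momentum polytope and the principal isotropy group are complete invariants of a compact, connected multiplicity free Hamiltonian manifold. This is a theorem of F.~Knop \cite{knop}, preceded in rank two by Th.~Delzant \cite{delzant2}. It describes the manifold only locally, over small pieces of the polytope. For the group $\U(2)$, O.~Goertsches, B.~Van Steirteghem and N.~Wardenski found global descriptions under two assumptions: the principal isotropy group is trivial and the polytope is a triangle \cite[Theorem 4.3]{gvw}. They showed that four diffeomorphism types arise \cite[Theorem 5.3]{gvw}, and they asked how much of the geometry of a multiplicity free manifold is directly visible in its polytope.

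Here we remove both assumptions. For the multiplicity free $\U(2)$-manifolds of dimension six, that is, with finite principal isotropy group, we prove the following.
\begin{enumerate}[(1)]
\item Each of them is a symplectic quotient by a torus, either of a unitary representation or of a hypersurface $q(y)=\eps g(x)$ in one. Here $q$ is a quadratic form, and $g$ is a monomial in variables $x_i$ \emph{and their conjugates} whose exponents are given by the edges of the polygon (Theorem \ref{thm:models}). The non-K\"ahler manifolds are included.
\item Two of them are diffeomorphic if and only if their integral cohomology rings are isomorphic (Theorem \ref{thm:rigid}).
\item If the principal isotropy group is trivial and $b_2\ge4$, a weighted graph drawn on the boundary of the polygon is a complete diffeomorphism invariant. For $b_2\le3$ we give a list (Theorem \ref{thm:class}).
\end{enumerate}

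Several ingredients come from earlier work. The quotient construction extends Delzant's \cite{delzant1}. When $g$ is holomorphic, our equations are those of the Cox rings of spherical varieties of semisimple rank one; see \cite{brion,gagliardi,bbdg}. For general $g$ we use Donaldson's criterion for a hypersurface to be symplectic \cite{donaldson}. Localization was combined with the Wall--Jupp classification for GKM actions by Goertsches, Konstantis and Zoller \cite{gkz}. Gao and Liu \cite[\S2]{gaoliu} used it to write the rational cubic form of certain $\SU(2)$-manifolds as a sum of cubes, and \eqref{eq:loc} is a version of their formulas. The main point of Section \ref{sec:diff} is that this decomposition is unique, and that together with the integral lattice it recovers the isotropy weights. The analogue of (2) is known for three-stage Bott manifolds \cite{cms}, which we use. It fails for toric manifolds of complex dimension at least four \cite{fgil}.

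Section \ref{sec:background} collects background and a lemma on cubic forms. In Section \ref{sec:local} we sort the polygons by the way they meet the wall of the Weyl chamber. The models are constructed in Section \ref{sec:models} and their topology is determined in Section \ref{sec:diff}. For a general finite principal isotropy group we do not give a normal form as in (3). There the classification consists of (2) and the explicit cubic form \eqref{eq:loc}.

\subsection*{Notation}
We write $K=\U(2)$, $T$ for the diagonal torus, $Z$ for the center, $\Lambda$ for the weight lattice, and $\alpha$, $\av$ for the simple root and its coroot. The Weyl chamber is $\ft_+=\{\av\ge0\}\subset\ft^*$ and its \emph{wall} is $\{\av=0\}$. Sign conventions are those of \cite{gvw}. Multiplicity free manifolds are compact, connected and six-dimensional. The quadric $Q^3\subset\PP^4$ is the Grassmannian of oriented $2$-planes in $\R^5$.

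\section{Background}\label{sec:background}

\subsection*{Multiplicity free manifolds}
Let $(M,\omega,\mu)$ be a Hamiltonian $K$-manifold and let $\Psi(m)$ be the point of $K\cdot\mu(m)$ in $\ft_+$. Then $M$ is \textbf{multiplicity free} if $\Psi$ induces a homeomorphism from $M/K$ onto $\Pc=\Psi(M)$. In dimension six $\Pc$ is a polygon, and the points which $\mu$ maps to its interior have a common finite stabilizer in $T$, the principal isotropy group. Let $T_\Xi$ be the quotient of $T$ by this group, $\Xi\subset\Lambda$ its character lattice, and $N$ the dual lattice.

The \emph{cross-section} $\mu^{-1}(\ft_+^\circ)$ is a toric $T_\Xi$-manifold of dimension four. So $\Pc$ satisfies Delzant's condition with respect to $\Xi$ at its \textbf{interior vertices}, by which we mean those off the wall.

\begin{theorem}[{Knop \cite[Theorems 10.2 and 11.2]{knop}}]\label{thm:knop}
The pair $(\Pc,\Xi)$ determines $M$ up to isomorphism. Near the fiber of $\Psi$ over a vertex $a$ on the wall, $M$ is modeled on a smooth affine spherical $K^\C$-variety whose weight monoid generates the group $\Xi$ and the cone $\R_{\ge0}(\Pc-a)$.
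\end{theorem}

\subsection*{Six-manifolds}
For a closed oriented six-manifold and $x\in H^2(M;\Z)$ put $F(x)=\int x^3$ and $p(x)=\int p_1x$.

\begin{theorem}[Wall \cite{wall}, Jupp \cite{jupp}]\label{thm:wj}
Two closed, oriented, simply connected smooth six-manifolds with torsion-free cohomology and $b_3=0$ are diffeomorphic if some isomorphism of their second integral cohomology groups preserves $F$, $p$ and $w_2$.
\end{theorem}

If $H^4$ is spanned by products of classes of degree two, then $w_2$ is preserved automatically. This follows from Wu's formula $w_2xy=x^2y+xy^2$ modulo $2$.

\subsection*{Cubic forms}
Let $R$ be a finite product of algebras $R_\xi$, each equal to $\Q$ or to $\Q[\zeta]/(\zeta^2)$. Let $\tau\colon R\to\Q$ be a linear form whose kernel contains no nonzero ideal, and let $H$ be either $R$ or $\ker\tau$. On $H$ consider
\[F(x)=\tau(x^3)=\sum_\xi F_\xi(x),\qquad F_\xi(x)=\tau(x_\xi^3).\]
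For $H=R$ the next lemma goes back to Harrison \cite{harrison}. For $H=\ker\tau$ it is a relative of Sylvester's pentahedral theorem.

\begin{lemma}\label{lem:cubic}
\begin{enumerate}[(a)]
\item If $\dim H\ge3$, then the pair $(H,F)$ determines whether $H=R$.
\item If $H=R$ or $\dim H\ge4$, then $(H,F)$ determines the set of summands $F_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $R^*$ with $R$ by means of $\tau$. For $x\in H$, the map $\Phi_x\colon H\to H^*$, $y\mapsto\tau(xy\,\cdot)$, is determined by $F$.

Let $H=R$. Then $\Phi_x$ has rank one if $x$ spans a minimal ideal. An endomorphism $f$ with $\tau(f(x)yz)=\tau(xf(y)z)$ for all $x,y,z$ is multiplication by $f(1)$. So $F$ determines the algebra of multiplication operators, hence its idempotents and the $F_\xi$.

Let $H=\ker\tau$. Then $H^*=R/\Q1$, and every proper ideal injects into $H^*$. If $x$ is a unit, $\Phi_x$ has rank at least $\dim H-1$. If $x\neq0$ is not a unit, its annihilator is a nonzero ideal and so is not contained in $H$. Therefore the image of $\Phi_x$ is $xH=xR$. This ideal has dimension at least two, since otherwise it would lie in $\ker\tau$. Thus no $\Phi_x$ has rank one when $\dim H\ge3$, which proves (a).

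Now let $\dim H\ge4$, so that $R$ has at least three factors. The images of the $\Phi_x$ of rank two are exactly the two-dimensional ideals, because each such ideal meets $H$. The sum of two of them is proper, so intersections can be computed in $H^*$. The one-dimensional intersections are exactly the minimal ideals. The two-dimensional factors of $R$ are the two-dimensional ideals containing only one minimal ideal, and the remaining minimal ideals are the other factors. Hence $F$ determines the subspaces $R_\xi\subset H^*$, that is, the projections $H\to R_\xi$.

Finally, lift $x,y,z\in R_\xi$ to $H$ so that the lifts of $x$ and $y$ are supported on $\{\xi,\xi'\}$ and $\{\xi,\xi''\}$, with $\xi,\xi',\xi''$ distinct. The polarization of $F$ on the lifts equals $\tau(xyz)$. This determines $F_\xi$.
\end{proof}

\section{Multiplicity free \texorpdfstring{$\U(2)$}{U(2)}-actions with finite principal isotropy group}\label{sec:local}

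\subsection*{Weight monoids}
The following list can be extracted from \cite[Table 5]{ppvs}. We include a derivation. Put $G=\SL(2,\C)\times\C^\times$, which covers $K^\C$, and let $T_G$ be its diagonal torus.

\begin{proposition}\label{prop:local}
If $a$ is a vertex of $\Pc$ on the wall, then $\Xi$ and $\R_{\ge0}(\Pc-a)$ are as in one of the rows of Table \ref{tab:local}.
\end{proposition}

\begin{table}[ht]
\caption{Vertices on the wall. Here $\chi\ne0$ lies on the wall and $d=\<\av,\beta\>$.}\label{tab:local}
\begin{tabular}{|c|l|l|l|}
\hline
Case & Local model & Basis of $\Xi$ & Generators of the cone\\
\hline
(L1) & $\C^2\oplus\C$ & $\beta,\chi$ with $d=1$ & $\beta,\chi$\\
(L2) & $S^2\C^2$ & $\alpha+\chi,\ 2\chi$ & $\alpha+\chi,\ \chi$\\
(L3) & $G\times_{T_G}\C$ & $\alpha,\beta$ with $d\ge0$ & $\alpha,\beta$\\
(L4) & $G/\ker\beta$ & $\alpha,\beta$ with $d\ge1$ & $\beta,\ d\alpha-\beta$\\
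(L5) & $G\times_{N_G(T_G)}\C$ & $2\alpha,\ \chi$ & $\alpha,\chi$\\
(L6) & $G\times_{N_G(T_G)}\C$ & $\alpha+\chi,\ 2\chi$ & $\alpha,\chi$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
By Luna's slice theorem the local model is a threefold $G\times_HV$, where $H$ is reductive and $V$ is an $H$-module. The group $H$ has an open orbit on $\PP^1$ because the model is spherical. It maps onto $\C^\times$ because the weight cone contains no line.

If $H\supset\SL(2,\C)$, then $H=G$ and $\dim V=3$, which gives (L1) or (L2). Otherwise we may assume $H\subset N_G(T_G)$. If $\dim H=2$, then $H$ is $T_G$ or its normalizer, and $V$ is a character. Frobenius reciprocity gives (L3) for $T_G$. For the normalizer it gives (L5) or (L6), according as the character is trivial on $H\cap\SL(2,\C)$ or not.

If $\dim H=1$, then $V=0$ and $H^\circ$ projects nontrivially to both factors of $G$. So the Weyl reflection does not normalize $H^\circ$, and $H$ is the kernel of a character $\beta$ of $T_G$. We may take $d\ge1$. The weight monoid is then generated by $\alpha$, $\beta$ and $d\alpha-\beta$, which is (L4).
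\end{proof}

\subsection*{Momentum polytopes}
If $\Pc$ has an edge in the wall, the lattice $\Xi$ decides whether both its ends are of kind (L1), both of kind (L3), or both among (L2), (L5), (L6). So $\Pc$ has exactly one of the five \textbf{types} in Table \ref{tab:types}. To each type the table attaches affine functions $\ell_c$ and $\SU(2)$-modules $E_c$, indexed by a set $C$.

\begin{table}[ht]
\caption{The five types. The module $\C^3$ is the complexified adjoint representation.}\label{tab:types}
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
Type & Vertices on the wall & $C$ & $\ell_c$ & $E_c$ & $\sigma$ & $q(y)$\\
\hline
I & none & $\{0\}$ & $\av$ & $\C^2$ & &\\
II & (L1) & $\{0\}$ & $\av$ & $\C^2$ & &\\
I$'$ & (L3) & $\{+,-\}$ & $\ell_\pm$ & $\C^2$ & $\alpha$ & $2\det(y_+,y_-)$\\
III & (L4) & $\{+,-\}$ & $\ell_\pm$ & $\C^2$ & $\alpha$ & $2\det(y_+,y_-)$\\
IV & (L2), (L5), (L6) & $\{0\}$ & $\av/2$ & $\C^3$ & $2\alpha$ & $y_1^2+y_2^2+y_3^2$\\
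\hline
\end{tabular}
\end{table}

Here $\ell_\pm$ vanish at $a$ and have linear parts $\nu_+=(1,0)$ and $\nu_-=(1,d)$ in the basis dual to $(\alpha,\beta)$. In type III they define the two edges through $a$. Put $n=2$ in type IV and $n=1$ otherwise. Then $\ell_C:=\sum_{c}\ell_c=\av/n$.

Number consecutively from $1$ to $r$ the edges on which no $\ell_c$ vanishes identically. We start at the wall, and in type III next to the edge $\ell_-=0$. Let $\ell_i\ge0$ be the inequality of edge $i$, with primitive linear part in $N$. Put $J=C\sqcup\{1,\dots,r\}$ and let $\nu_j\in N$ be the linear part of $\ell_j$. Then $\Pc=\{\ell_j\ge0\text{ for all }j\in J\}$.

In types I$'$, III and IV the weight $\sigma$ is primitive in $\Xi$ and $\sum_c\<\nu_c,\sigma\>=2$. We put
\[m_i=-\<\nu_i,\sigma\>\qquad(1\le i\le r).\]
Table \ref{tab:local} and Delzant's condition show:
\begin{enumerate}
\item[(D1)] At a point of $\Pc$ off the wall, the $\nu_j$ with $\ell_j=0$ are part of a basis of $N$.
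\item[(D2)] If $\ell_i$ vanishes at a point of $\Pc$ on the wall, then $m_i=0$, unless the point is a vertex of kind (L2). In that case $m_i=1$ and $(\nu_0,\nu_i)$ is a basis of $N$.
\end{enumerate}
Finally, define $k\geq 1$ by $\av(\Xi)=k\Z$. We have $k=1$ in type II and whenever the principal isotropy group is trivial. Moreover $k=\gcd(2,d)$ in types I$'$ and III, and $k\in\{2,4\}$ in type IV.

\section{Polygons}\label{sec:models}

Put $E_i=\C$ for $1\le i\le r$ and $E=\bigoplus_{j\in J}E_j$. We write points of $E$ as $(y,x)$, with $y=(y_c)$ and $x=(x_i)$. Let the $j$-th circle of $\TT=\U(1)^J$ act on $E_j$ with weight $-1$. Scale the symplectic form so that the momentum map of $\TT$ is $(\|y_c\|^2,|x_i|^2)$.

The $\nu_j$ define a surjection $\pi\colon\TT\to T_\Xi$. Its kernel $A$ is a torus, since $\Pc$ has an interior vertex. Let $\TT_0$ be the preimage under $\pi$ of the image of $Z$. The compact set
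\[Y=\{(y,x):\ \|y_c\|^2=\ell_c(\lambda)\text{ and }|x_i|^2=\ell_i(\lambda)\text{ for all }c,i,\text{ for some }\lambda\in\Pc\}\]
is a level set of the momentum map of $A$, and we regard $\lambda$ as a function on $Y$. In types I$'$, III and IV put
\[g(x)=\prod_{m_i>0}x_i^{m_i}\prod_{m_i<0}\bar x_i^{\,|m_i|},\qquad Y_\eps=\{(y,x)\in Y: q(y)=\eps g(x)\}.\]
The torus $\TT$ multiplies $g/q$ by the character $\sigma\circ\pi$, whose kernel is $\TT_0$. So $\SU(2)\times\TT_0$ acts on $Y_\eps$, and $\SU(2)\times Z$ acts on $Y_\eps/A$ and on $Y/A$. We take the restriction of $\lambda$ as the momentum map of $Z$.

\begin{theorem}\label{thm:models}
Let $M$ be a multiplicity free $\U(2)$-manifold with invariants $(\Pc,\Xi)$.
\begin{enumerate}[(a)]
\item In types I and II, $A$ acts freely on $Y$, and $M\cong Y/A$.
\item In types I$'$, III and IV, let $\eps>0$ be sufficiently small. Then $\{q=\eps g\}$ is a symplectic submanifold of $E$ near $Y_\eps$, the torus $A$ acts freely on $Y_\eps$, and $M\cong Y_\eps/A$.
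\end{enumerate}
In both cases the action on the symplectic quotient factors through $\U(2)$, and the isomorphism is one of Hamiltonian $\U(2)$-manifolds.
\end{theorem}

\begin{proof}
In (a), $\Pc$ satisfies Delzant's condition everywhere, so $A$ acts freely, and $\Psi=\lambda$. The circle with index $0$ generates $\TT$ together with $\TT_0$, and it moves $y_0$ within its $\SU(2)$-orbit. So $\SU(2)\times\TT_0$ is transitive on the fibers of $\lambda$. Steps 1 and 2 prove the corresponding facts in (b).

\emph{Step 1: smoothness.} Put $f=q-\eps g$. Note that $|q|\le\|y\|^2=\ell_C(\lambda)$ and $\|\partial f\|\ge2\|y\|$. We claim that for small $\eps$
\begin{equation}\label{eq:est}
\|\bar\partial f\|\le\|y\|\quad\text{on }Y_\eps.
\end{equation}
By (D2), the $x_i$ with $m_i<0$ are bounded away from zero on $Y\cap\{\|y\|\le\delta\}$ for some $\delta>0$. On the corresponding part of $Y_\eps$,
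\begin{equation}\label{eq:dbar}
\|\bar\partial f\|^2=|q|^2\sum_{m_i<0}\frac{m_i^2}{|x_i|^2}\le \text{const}\cdot\|y\|^4,
\end{equation}
with a constant independent of $\eps$. After shrinking $\delta$ we get \eqref{eq:est} for $\|y\|\le\delta$. For $\|y\|\ge\delta$ it holds when $\eps$ is small, because $\bar\partial g$ is bounded on $Y$.

At a point of $Y_\eps$ with $y=0$, the point $\lambda$ lies on the wall and $g=0$. By (D2), $\lambda$ is a vertex of kind (L2), and so $\partial f\ne0=\bar\partial f$. Thus $\|\bar\partial f\|<\|\partial f\|$ on all of $Y_\eps$. The Poisson bracket of the real and imaginary parts of $f$ is a nonzero constant times $\|\partial f\|^2-\|\bar\partial f\|^2$. Hence $\{f=0\}$ is smooth and symplectic near $Y_\eps$. The action of $A$ is free by (D1) where $y\ne0$, and by (D2) where $y=0$.

\emph{Step 2: the orbit space.} Define $s\in[0,\|y\|^2/2]$ by $4s(\|y\|^2-s)=|q|^2$. The momentum of $\SU(2)$, moved into the chamber, takes the value
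\[n\sqrt{\|y\|^4-|q|^2}=n(\|y\|^2-2s)\]
on $\av$. Therefore $\Psi=\lambda-s\sigma$. For $C=\{+,-\}$ we find $\ell_+(\Psi)\ell_-(\Psi)=|\<y_+,y_-\>|^2$, so $\ell_c(\Psi)\ge0$ in all cases.

The orbits of $\SU(2)\times\TT$ in $Y$ are classified by $\lambda$ and $|q|$. Equivalently, they are classified by the pairs $(\Psi,s)$ with $s\ge0$, $\ell_c(\Psi)\ge0$ and $\ell_i(\Psi)-m_is\ge0$; the last expression equals $|x_i|^2$. Such an orbit meets $Y_\eps$ if and only if
\begin{equation}\label{eq:s}
4s\,(s+\ell_C(\Psi))=\eps^2\prod_{m_i\neq0}(\ell_i(\Psi)-m_is)^{|m_i|}.
\end{equation}
It then does so in a single orbit of $\SU(2)\times\TT_0$. This is clear if $q\ne0$. If $q=0$, then some $x_i$ with $m_i\ne0$ vanishes, and the $i$-th circle generates $\TT$ together with $\TT_0$.

Consider a solution with $s>0$. Then $x_i\ne0$ whenever $m_i\neq0$. Since $|q|^2\ge2s\|y\|^2$, \eqref{eq:est} and the equality in \eqref{eq:dbar} give
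\begin{equation}\label{eq:small}
\sum_{m_i<0}\frac{m_i^2}{|x_i|^2}\le\frac1{2s}.
\end{equation}
It follows that $\ell_i(\Psi)=|x_i|^2+m_is>0$ whenever $m_i\ne0$. For $s=0$ we have $\Psi=\lambda$. So $\Psi\in\Pc$ for every solution.

Conversely, fix $\Psi\in\Pc$. Some $m_i$ is positive because $\Pc$ is bounded, so $s$ ranges over a compact interval. At its left end the left side of \eqref{eq:s} vanishes, and at its right end the right side vanishes. So there is a solution.

If $s=0$ is a solution, then $\ell_i(\Psi)=0$ for some $i$ with $m_i\ne0$, and we have just seen that there is no positive solution. At a positive solution, the logarithmic derivative of the left side divided by the right side is
\[\frac1s+\frac1{s+\ell_C(\Psi)}+\sum_{m_i\ne0}\frac{m_i|m_i|}{|x_i|^2},\]
which is positive by \eqref{eq:small}. So the solution is unique.

\emph{Step 3: the lattice.} In both (a) and (b) we now have a compact Hamiltonian six-manifold whose orbit space is mapped bijectively, hence homeomorphically, onto $\Pc$. It is therefore connected and multiplicity free.

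Take a generic point with momentum in $\ft_+^\circ$, and let $y_c^-$ be the coordinate of lowest weight of $y_c$. For $\beta\in\Xi$, the monomial $\prod_c(y_c^-)^{\<\nu_c,\beta\>}\prod_ix_i^{\<\nu_i,\beta\>}$ is $A$-invariant and has weight $-\beta$. Any other nonzero coordinate of $y_c$, divided by $y_c^-$, has weight $\sigma\in\Xi$; in types I and II there is none. These functions generate the $A$-invariant Laurent monomials in the nonzero coordinates. So the stabilizer is the annihilator of $\Xi$. As $\Xi\subset\Lambda$, the action factors through $\U(2)$, and Theorem \ref{thm:knop} applies.
\end{proof}

\begin{remark}
In types I and II, $M$ is a projective toric threefold. In type I it is $K\times_TX_\Pc$, where $X_\Pc$ is the toric surface of $\Pc$. In the other types the model is K\"ahler if all $m_i\ge0$. For trivial principal isotropy group this condition is the criterion of \cite[Proposition 3.7]{gvw}. So in that case conjugate variables occur exactly when $M$ has no invariant compatible complex structure.
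\end{remark}

\begin{example}
Woodward's non-K\"ahler manifold \cite{woodward}, in the form \cite[Example 3.9]{gvw}, has type III with $d=1$ and $(m_1,m_2)=(1,-1)$. It is a quotient by a two-torus of the hypersurface $2\det(y_+,y_-)=\eps x_1\bar x_2$ in $\C^6$.
\end{example}

\begin{lemma}\label{lem:deform}
Suppose $\Pc$ has type I$'$, or type III with $m_1=0$. Then $M$ is equivariantly diffeomorphic to a manifold of type I whose polygon has the normals $\nu_+,\nu_1,\dots,\nu_r$.
\end{lemma}

\begin{proof}
In both cases one of the $\nu_i$ is $(0,1)$, and $\nu_-=\nu_++d\cdot(0,1)$. So the inequalities other than $\ell_-\ge0$ define a Delzant polygon.

Replace $\ell_-$ by $\ell_-+\delta$, and translate by $\delta\alpha/2$ to restore $\ell_++\ell_-=\av$. As $\delta$ grows from $0$, the edge $\ell_-=0$, if present, shrinks to a point, and then the polygon leaves the wall. Properties (D1) and (D2) hold throughout. So the proof of Theorem \ref{thm:models}(b) applies, with one $\eps$ for all $\delta$ in a compact interval. The momentum map of $A$ is a submersion where $A$ acts freely, so Ehresmann's theorem identifies the quotients.
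\end{proof}

\section{Diffeomorphism types}\label{sec:diff}

By Lemma \ref{lem:deform} we may replace type I$'$ by type I, and we do so from now on.

\subsection*{Cohomology}
Call an edge \textbf{inner} if both its ends are interior vertices, and \textbf{horizontal} if it is inner and parallel to the wall. Orient the boundary of $\Pc$. The \textbf{weight} $w_i$ of edge $i$ is the value of $\av$ on its primitive vector in $\Xi$. Two edges that meet at an interior vertex have weights with greatest common divisor $k$. The \textbf{self-intersection} $\kappa_i$ of an inner edge is defined by $\nu_{i-1}+\nu_{i+1}=-\kappa_i\nu_i$, where $i\pm1$ denote the neighboring edges.

A \textbf{node} is either a horizontal edge $e$ (a \emph{double} node) or an interior vertex $v$ on no horizontal edge (a \emph{simple} node). At an interior vertex, let $a_v,b_v$ be the values of $\av$ on the two primitive edge vectors pointing away from $v$. At a double node, let $\theta_e=\pm k$ be its value on the primitive vectors of the two neighboring edges, pointing away from $e$.

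Let $L=\Z^J/\Xi$ be the character lattice of $A$, and let $D_j$ be the image of the $j$-th basis vector. We view $x\in L\otimes\R$ as a choice of constant terms for the $\ell_j$, up to translation. This gives affine functions $\ell^x_j$. An interior vertex $v$ then has a position $v(x)$, and an inner edge has a signed lattice length $t_i(x)$. Put
\[h_v(x)=n\,\ell_C^x(v(x)).\]
The $h_v$ and $t_i$ are linear forms, and $h_{v'}-h_v=w_it_i$ if edge $i$ runs from $v$ to $v'$. In particular $h_e$ is defined for a double node.

Normalize two adjacent constant terms to zero and solve for the others. This shows that the following are integral coordinates on $L$:
\begin{itemize}
\item in type I, one $h_v$ and the $t_i$ of all edges but two adjacent ones;
\item in types II and IV, one $h_v/n$ and the $t_i$ of the inner edges;
\item in type III, $t_1,\dots,t_r$.
\end{itemize}
So $L$ is the set of $x\in L\otimes\R$ on which all $t_i$ and all $h_v/n$ are integers.

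Let $R$ be the product, over the nodes, of the algebras $R_v=\Q$ and $R_e=\Q[\zeta]/(\zeta^2)$. Embed $L\otimes\Q$ in $R$ by $x_v=h_v(x)$ and $x_e=h_e(x)+t_e(x)\zeta$. Define $\tau\colon R\to\Q$ and $\rho\in R$ by
\[\tau(x_v)=\frac{h_v}{a_vb_v},\quad \rho_v=a_v^2+b_v^2,\qquad
\tau(x_e)=-\frac{t_e}{\theta_e}-\frac{\kappa_eh_e}{\theta_e^2},\quad \rho_e=\theta_e^2-2\theta_e\kappa_e\zeta.\]

\begin{proposition}\label{prop:coh}
The manifold $M$ is simply connected, its cohomology is torsion-free and concentrated in even degrees, and $H^2(M;\Z)=L$. Moreover:
\begin{enumerate}[(a)]
\item $L\otimes\Q=\ker\tau$ in types I and III, and $L\otimes\Q=R$ in types II and IV.
\item We have $h_v(c_1)=2-a_v-b_v$ and $t_i(c_1)=2+\kappa_i$, and
\begin{equation}\label{eq:loc}
F(x)=6\int_{\Pc(x)}\av=\tau(x^3),\qquad p(x)=\tau\bigl((\rho+4-2n^2)x\bigr).
\end{equation}
Here $\Pc(x)$ is the polygon defined by the $\ell_j^x$, translated so that $\ell_C^x=\av/n$, and the integral is extended polynomially in $x$.
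\item In types I and II, and in type III with $r\ge2$, the group $H^4(M;\Z)$ is spanned by products of classes of degree two.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Betti numbers.} The cross-section and its Weyl translate contain two $T$-fixed points for each interior vertex. Over a vertex on the wall, the fiber of $\Psi$ is a point in (L1) and (L2), and $\R\PP^2$ in (L5) and (L6). Each of these contains one fixed point. The fiber in (L4) contains none. Over the interior of an edge in the wall all $x_i$ are nonzero, and $Z$ acts locally freely.

So a generic component of the $T$-momentum map is a Morse function with even indices, and the first assertions follow. The Euler characteristic gives $b_2=\dim R-1$ in types I and III, and $b_2=\dim R$ in types II and IV. In each case this is the rank of $L$.

\emph{The lattice.} Line bundles associated to the free action of $A$ define a map $L\to H^2(M;\Z)$. Perturbing the constant terms in Theorem \ref{thm:models} does not change the manifold. By the Duistermaat--Heckman theorem \cite{dh}, the constant terms $x$ give a symplectic form of class $x$ with polygon $\Pc(x)$. Polynomial identities need only be checked on this open set of classes.

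In particular, $h_v$ is evaluation on the sphere $\Psi^{-1}(v)$, and $t_i$ is evaluation on the sphere over edge $i$ in the cross-section. Their normal bundles give the values of $c_1$. The symplectic volume gives $F(x)=6\int_{\Pc(x)}\av$. Differentiating, we obtain for $1\le i\le r$
\begin{equation}\label{eq:Di}
\int_MD_ix^2=2\int_{\text{edge }i\text{ of }\Pc(x)}\av.
\end{equation}

The spheres show that $L$ injects into $H^2(M;\Z)$. They also show that the index is one, unless the type is IV and $D_0$ is divisible by $2$. But in type IV, \eqref{eq:Di} gives $\int D_1D_0^2=4/|w_1|\in\{1,2\}$, which is not divisible by $4$.

\emph{Localization.} Apply the localization formula \cite{ab} to the circle $T\cap\SU(2)$, with the equivariant parameter set to $1$. A node $\xi$ gives two fixed components, exchanged by the Weyl group, which contribute equally. On the one in the cross-section, the class $x$ restricts to $x_\xi$ and $p_1$ restricts to $\rho_\xi+4$. The Euler class of its normal bundle is $2a_vb_v$ or $2(-\theta_e+\kappa_e\zeta)$. So the nodes contribute $\tau(x)$, $\tau(x^3)$ and $\tau((\rho+4)x)$ to the integrals of $x$, $x^3$ and $p_1x$.

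In types I and III there are no other fixed points. In types II and IV the remaining ones form the surface $\Sigma$ on which $y$ lies in the zero weight space. Its normal weights are $\pm n$, and the momentum of the circle vanishes on it. It contributes $-n^{-2}\int_\Sigma x$, then $0$, then $-2\int_\Sigma x$ to the three integrals. Since $\int_Mx=0$, we obtain \eqref{eq:loc}, and (a) follows by counting dimensions.

\emph{Products.} In types I and II, $M$ is toric, so (c) is standard. In type III, let edge $i$ run from $v$ to $v'$. By \eqref{eq:Di},
\[\int D_ixx'=t_i(x)h_v(x')+h_{v'}(x)t_i(x'),\]
which is a unimodular form in $(t_i,h_v)$. The map $(t_i,h_v)\colon L\to\Z^2$ is onto. Indeed, a neighbor $D_{i\pm1}$ with $1\le i\pm1\le r$ has $t_i=1$ and $h=0$ at the far end of edge $i$, while $D_+$ or $D_-$ has $h=1$ there. So if a prime divides $\int xx'x''$ for all $x',x''$, it divides all $t_i(x)$, and hence $x$. Poincar\'e duality gives (c).
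\end{proof}

The summands of $F$ are
\[F_v=\frac{h_v^3}{a_vb_v},\qquad F_e=h_e^2g_e,\qquad\text{where}\quad g_e=-\frac{3t_e}{\theta_e}-\frac{\kappa_eh_e}{\theta_e^2}=3\tau(x_e)+\frac{2\kappa_eh_e}{k^2}.\]
We have $\tau(\rho_ex_e)=k^2(g_e-2\tau(x_e))$. Also $\tau$ vanishes on $L$ in types I and III, and $k=1$ in type II. Hence in types I, II and III
\begin{equation}\label{eq:p}
p=\sum_v(a_v^2+b_v^2+2k^2)\frac{h_v}{a_vb_v}+k^2\sum_eg_e .
\end{equation}

An inner edge that is not horizontal \textbf{links} the nodes at its ends. In type III we also regard the first and the last node as linked, with weight $d$, by the two edges through the wall. Put $\eta_\xi=h_\xi/n$. For $\xi\ne\xi'$, let $\gamma(\xi,\xi')$ be the largest integer that divides one of the linear forms $\eta_\xi\pm\eta_{\xi'}$ on $L$.

\begin{lemma}\label{lem:mod}
The forms $\eta_\xi$ are primitive. In types I and III assume that there are at least three nodes. Then $\gamma(\xi,\xi')=|w|/n$ if $\xi$ and $\xi'$ are linked with weight $w$, and $\gamma(\xi,\xi')=k/n$ otherwise. Except for the link through the wall, $\gamma(\xi,\xi')$ divides $\eta_\xi-\eta_{\xi'}$.
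\end{lemma}

\begin{proof}
In types I, II and IV we have $\eta_\xi(D_0)=1$. In type III we have $h_v(D_\pm)=1$ unless $v$ lies on the edge $\ell_\pm=0$. So $\eta_\xi$ is primitive. Except for the link through the wall, $\eta_\xi+\eta_{\xi'}$ takes the value $2$, and may therefore be ignored.

The difference is $\pm\sum w_it_i/n$, summed over an arc of inner edges between the two nodes. The arc can be chosen so that these $t_i$ are among the coordinates on $L$, and so that it is a single edge if such an arc exists. So its divisibility is $|w|/n$ for a single edge and $k/n$ for a longer arc.

Finally, let $v$ and $v'$ be the interior vertices on $\ell_-=0$ and $\ell_+=0$ in type III. Then
\[h_v+h_{v'}=\<\nu_+-\nu_-,v(x)-v'(x)\>.\]
Here $\nu_+-\nu_-=(0,-d)$, and $v(x)-v'(x)$ ranges over $\Xi$. So the divisibility of the sum is $d$, which is a multiple of $k$.
\end{proof}

\subsection*{Diagrams}

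\begin{definition}\label{def:diagram}
Let $k=1$. The \textbf{diagram} of $\Pc$ is the graph whose vertices are the nodes and whose edges are the links with $|w|\ge2$, labeled by $|w|$. Double nodes are marked, and the diagram records whether $\Pc$ has an edge in the wall. If it has none, a double node $e$ is labeled by $|\kappa_e|$. If it has one, the label only says whether $3$ divides $\kappa_e$.
\end{definition}

So one cuts the boundary of $\Pc$ at the edges of weight $\pm1$, and forgets the order and the direction of the pieces.

For later use we note that in type III, Delzant's condition gives
\begin{equation}\label{eq:ends}
\nu_1=(-m_1,1-dm_1),\qquad\nu_r=(-m_r,-1).
\end{equation}
Hence $w_1=2-dm_1$ and $w_r=dm_r-2$, up to a common sign.

\begin{lemma}\label{lem:diagram}
If $k=1$, the diagram determines the diffeomorphism type of $M$.
\end{lemma}

\begin{proof}
For $b_2=1$ the model is $\PP^3$ in type II and $Q^3$ in type III; see the proof of Lemma \ref{lem:small}. Otherwise, by Proposition \ref{prop:coh}(c), it suffices to recover $(L,F,p)$.

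At simple nodes use the coordinate $\tilde h_v=\operatorname{sign}(a_vb_v)h_v$. Then $F_v$, $\tau(x_v)$ and the term of $v$ in \eqref{eq:p} involve only $|a_v|$ and $|b_v|$, which the diagram shows. At a double node, $h_e$ and $\tau(x_e)$ are integral coordinates, and replacing $h_e$ by $-h_e$ changes the sign of $\kappa_e$. In type II no relation involves $\tau(x_e)$, so we may add multiples of $h_e$ to it, and only $\pm\kappa_e$ modulo $3$ matters.

The lattice $L$ consists of the integer vectors that satisfy one congruence for each link and, in types I and III, the equation $\tau=0$. Consider a link of absolute weight $a\ge2$. It joins simple nodes $v,v'$; let $b,b'$ be their other absolute weights. We claim that its congruence is
\[b'\tilde h_v+b\,\tilde h_{v'}\equiv0\pmod a.\]
For an inner edge $i$, the left side is
\[\pm(w_{i+1}h_v+w_{i-1}h_{v'})\equiv\pm w_{i+1}(h_v-h_{v'}),\]
and $w_{i+1}$ is a unit modulo $a$. For the link through the wall, \eqref{eq:ends} shows that it is
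\[\pm(w_rh_v-w_1h_{v'})\equiv\pm2(h_v+h_{v'}).\]
Here $a=d$ is odd, and the congruence holds on $L$ by the proof of Lemma \ref{lem:mod}. So $L$ also depends only on the diagram.
\end{proof}

\subsection*{Small Betti numbers}
In this subsection $e$ is an integer. Let $X_e$ be the projectivization of the complex rank two bundle over $\PP^2$ with $c_1=e$ and $c_2=1$. Let $S_d$ and $G_e$ be the manifolds of type III with $(\kappa_1,\kappa_2,\kappa_3)$ equal to $(-1,-d,1)$ and $(e-1,-1,-1)$, respectively.

\begin{lemma}\label{lem:small}
\begin{enumerate}[(a)]
\item If $b_2=1$, then $M$ is diffeomorphic to $\PP^3$ or $Q^3$.
\item In types I and III with $b_2=2$, $M$ is diffeomorphic to a manifold of type II that is a $\PP^2$-bundle over $S^2$, or to $X_e$ with $e\ge0$, $e\ne2$. The cohomology rings of these $X_e$ differ from each other and from those of types II and IV.
\item In types I and III with $b_2=3$, $M$ is diffeomorphic to a three-stage Bott manifold, to $S_d$ with $d\ge1$, or to $G_e$ with $e=0$ or $e\ge3$. The cohomology ring determines the family, and the parameter $d$ or $e$.
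\end{enumerate}
\end{lemma}

\begin{proof}
In type I, $M=K\times_TX_\Pc$ is a $\PP^2$-bundle over $S^2$ if $b_2=2$, and a three-stage Bott manifold if $b_2=3$.

In type III we have $b_2=r$. By \eqref{eq:ends}, $\nu_+=(1-dm_1,-d)$ in the basis $(\nu_-,\nu_1)$. Computing $\nu_+$ from the $\kappa_i$ gives
\[\begin{array}{lll}
r=1: & d=\kappa_1, & dm_1=2;\\
r=2: & d=1-\kappa_1\kappa_2, & dm_1=1-\kappa_2;\\
r=3: & d=\kappa_1\kappa_2\kappa_3-\kappa_1-\kappa_3,\quad & dm_1=\kappa_2\kappa_3.
\end{array}\]
Exchanging $+$ and $-$ reverses the sequence $(\kappa_i)$ and gives symmetric formulas for $m_r$. We work up to this symmetry.

(a) In type II the model is $\PP^3$. In type III it is $\{q=\eps x_1^2\}\subset\PP^4$ or $\{q=\eps x_1\}\subset\PP(1,1,1,1,2)$. In type IV one or both ends are of kind (L2), and the model is $\{q=\eps x_1\}\subset\PP(1,1,1,2,1)$ or $\{q=\eps x_1x_2\}\subset\PP^4$.

(b) Let $d\ge2$. Then $\kappa_1\kappa_2<0$, say $\kappa_2>0$. As $d=1+|\kappa_1\kappa_2|$ divides $\kappa_2-1$, we get $(\kappa_1,\kappa_2)=(1-d,1)$ and $m_1=0$. So Lemma \ref{lem:deform} leads to type I.

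In suitable coordinates a projectivized rank three bundle over $S^2$ has $F=h^2(3t-\kappa h)$ and $p=3t-\kappa h$. These are the invariants of a trapezoid of type II with a horizontal edge, so Theorem \ref{thm:wj} applies.

If $d=1$, then $(\kappa_1,\kappa_2)=(e-1,0)$ for some $e$. In the coordinates $X=\ell_+$, $U=\ell_-$ we have $\av=X+U$ and
\[\Pc=\{0\le X\le z_1,\ 0\le U\le(e-1)X+z_2\}.\]
Formulas \eqref{eq:loc} and \eqref{eq:p} give
\begin{equation}\label{eq:Xe}
F=z_1\bigl(3z_2^2+3ez_1z_2+(e^2-1)z_1^2\bigr),\qquad p=(e^2-1)z_1.
\end{equation}
These are the invariants of $X_e\cong X_{-e}$, and $X_2\cong S^2\times\PP^2$. The discriminant of $F$ is a constant times $e^2-4$. The Hessian of $F$ is proportional to $(2z_2+ez_1)^2-(e^2-4)z_1^2$, which is irreducible over $\Q$ for $e\ne\pm2$. In types II and IV the Hessian splits over $\Q$, by Proposition \ref{prop:coh}(a).

(c) If some $\kappa_i=0$, then $m_1=0$ or $m_3=0$, and Lemma \ref{lem:deform} leads to type I. Otherwise we claim that some $\kappa_i=-1$. Suppose not.

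From $\nu_-$ to $\nu_+$ the normals turn through an angle between $\pi$ and $2\pi$. The angle would be less than $\pi$ if all $\kappa_i\le-2$, and at least $2\pi$ if two of the $\kappa_i$ were positive. So exactly one is positive, and by symmetry it is $\kappa_1$ or $\kappa_2$. Then
\[d=\kappa_1(|\kappa_2\kappa_3|-1)+|\kappa_3|\qquad\text{or}\qquad d=|\kappa_1\kappa_2\kappa_3|+|\kappa_1|+|\kappa_3|,\]
respectively. Both exceed $|\kappa_2\kappa_3|$, although $d$ divides this nonzero number. This proves the claim.

Deleting the edge with $\kappa_i=-1$ leads to one of the sequences $(e-1,0)$ and $(1-d,1)$ found in (b). Reversing this step, and discarding sequences that contain a zero, leaves those of $G_e$ and $S_d$. For $G_e$ we have $d=1$, and the absolute weights of the inner edges are $1,|e|,|e+1|$. So $G_e\cong G_{-1-e}$ by Lemma \ref{lem:diagram}. Also $G_1$ has $\kappa_1=0$, and $G_2=S_1$. This proves the list.

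It remains to compare the complex cubic curves $F=0$. For a Bott manifold the curve is reducible, since $F$ vanishes on the classes pulled back from the second stage. For the other two families, note that cutting off a corner of size $z_3$ at $v$ subtracts $z_3^2(3h_v+(a_v+b_v)z_3)$ from $F$.

The polygon of $S_d$ is
\[\{X\ge0,\ U\ge0,\ X+U\le z_2,\ X+dU\ge z_1\},\qquad\av=2X+dU-z_1,\]
with the corner $(z_1,0)$ cut off. Hence
\[F=-3z_1(z_2^2+z_3^2)+B(z_2,z_3),\qquad B=(d+2)z_2^3+(d-2)z_3^3.\]
This curve is irreducible, with the single singular point $(1:0:0)$. An isomorphism between two such forms preserves that point. So it acts on $(z_2,z_3)$ by an isometry of $\Z^2$, and it preserves $B$ up to multiples of $z_2^2+z_3^2$. Therefore $|B(1,\sqrt{-1})|^2=2d^2+8$ is an invariant.

For $G_e$ we subtract $z_3^2(3z_2+(e-1)z_3)$ from the cubic in \eqref{eq:Xe}. The result is quadratic in $z_2$, with discriminant
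\[3\bigl(3z_3^4+4(e-1)z_3^3z_1-6ez_3^2z_1^2+(4-e^2)z_1^4\bigr).\]
The quartic in parentheses has the classical invariants $I_2=12$ and $I_3=(e^2+e-2)^2-8$. For $e=0$ and $e\ge3$ the numbers $|I_3|$ are distinct and differ from $8$. So these curves are smooth, with distinct $j$-invariants $1728\cdot64/(64-I_3^2)$.
\end{proof}

\subsection*{The classification}

\begin{theorem}\label{thm:rigid}
Two six-dimensional multiplicity free $\U(2)$-manifolds, with arbitrary polygons and principal isotropy groups, are diffeomorphic if and only if their integral cohomology rings are isomorphic as graded rings.
\end{theorem}

\begin{proof}
An isomorphism between the rings of $M$ and $M'$ gives, after a change of sign if necessary, an isomorphism $\varphi\colon L\to L'$ that preserves $F$.

Lemma \ref{lem:small} settles $b_2=1$, and reduces $b_2=2$ to the case that both types are II or IV. For $b_2\ge3$, Lemma \ref{lem:cubic}(a) shows that both types lie in $\{\mathrm{I},\mathrm{III}\}$ or both lie in $\{\mathrm{II},\mathrm{IV}\}$. The first possibility with $b_2=3$ is settled by Lemma \ref{lem:small}(c), because three-stage Bott manifolds with isomorphic cohomology rings are diffeomorphic \cite[Theorem 7.1]{cms}.

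In all remaining cases Lemmas \ref{lem:cubic}(b) and \ref{lem:mod} apply. So $\varphi$ matches the nodes and preserves each $F_\xi$. It therefore preserves each $\eta_\xi$ up to sign, and the numbers $\gamma(\xi,\xi')$.

\emph{Step 1: both types are I or III, or both are II.} In types I and III, $k$ is the greatest common divisor of the $\gamma(\xi,\xi')$, and in type II it is $1$. At a simple node, $|a_v|$ and $|b_v|$ are the two largest entries of the list formed by $k$, $k$ and the $\gamma(v,\xi)$. As $h_\xi$ is primitive, $F_v$ determines $h_v/(a_vb_v)$ and $F_e$ determines $g_e$. By \eqref{eq:p}, $\varphi$ preserves $p$. Proposition \ref{prop:coh}(c) and Theorem \ref{thm:wj} give a diffeomorphism.

\emph{Step 2: separating types II and IV.} Call edges $1$ and $r$ the end edges. In type II they have weight $\pm1$. In type IV an end edge has weight $\pm2$ at a vertex of kind (L2). Otherwise it is parallel to $\alpha$ and has weight $\pm4$.

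Suppose that in type IV we have $r=3$ and both end edges are parallel to $\alpha$. Then the weights are $(4,2b,-4)$ and $\kappa_2=0$. By \eqref{eq:loc}, the trapezoid of type II with weights $(1,b,-1)$ and $\kappa_2=0$ has the same $(L,F,p)$. So $M$ is diffeomorphic to a manifold of type II, and we may exclude this case.

Now $k/n=1$ if $r=3$, and $k/n$ is the greatest common divisor of the $\gamma(\xi,\xi')$ if $r\ge4$. So $M$ and $M'$ have the same $k/n$. If it is $2$, both have type IV. Suppose it is $1$.

If there is a double node, then $F_e/\eta_e^2$ equals $3t_e-\kappa_e\eta_e$ in type II and $6t_e-2\kappa_e\eta_e$ in type IV. Only the second form is divisible by $2$. If there is no double node, put $\Pi_v=\prod_{\xi\neq v}\gamma(v,\xi)$. In type II, $F_v=\pm\eta_v^3/\Pi_v$ for all $v$. In type IV some $v$ lies on no end edge parallel to $\alpha$, and there $F_v=\pm2\eta_v^3/\Pi_v$. So $M$ and $M'$ have the same type and the same $k$.

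\emph{Step 3: both types are IV.} Put $k'=k/2$ and $u_i=w_i/2$. At a simple node put $u=a_v/2$ and $u'=b_v/2$, so that $F_v=2\eta_v^3/(uu')$. Let $j$ be the number of vertices of kind (L2).

If $k'=2$, then $j=0$, and $|u|,|u'|$ are the two largest among $2$, $2$ and the $\gamma(v,\xi)$. If $k'=1$, then $\Pi_v=|uu'|/2$ when $v$ lies on an end edge parallel to $\alpha$, and $\Pi_v=|uu'|$ otherwise. In this case no such edge meets a double node. So $\varphi$ preserves $j$ and the pairs $\{|u|,|u'|\}$.

Write the primitive edge vectors as $u_i\alpha+s_i\chi$, with $u_1>0$ and with $\chi$ as in Table \ref{tab:local}, pointing from the first end to the last. Then $u_is_{i+1}-u_{i+1}s_i=2$ and $s_1/u_1-s_r/u_r=j$. Summing the successive differences of the slopes $s_i/u_i$ gives
\begin{equation}\label{eq:close}
\sum_{v\text{ simple}}\frac1{uu'}-\frac{\kappa_e}{k'^2}=\frac j2,
\end{equation}
where the term with $\kappa_e$ is present only if there is a double node.

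If there is one, it is unique and all $uu'$ are negative, so \eqref{eq:close} determines $\kappa_e$. If there is none, $uu'$ is positive only at the \emph{top} vertex, where $\av$ is largest. By \eqref{eq:close} and the exclusion in Step 2, this is the unique node at which $|uu'|$ is smallest. In either case the matching of nodes preserves $uu'$ and $\kappa_e$, and hence $\tau$ and $\rho$.

Let $\psi\colon R\to R'$ be the algebra isomorphism that identifies the coordinates $\eta_\xi$ and $t_e$ of matched nodes. The lattice $L$ is defined by the integrality of these coordinates and by the congruences $\eta_\xi\equiv\eta_{\xi'}$ modulo $\gamma(\xi,\xi')$. So $\psi(L)=L'$, and $\psi$ preserves $F$ and $p$ by \eqref{eq:loc}.

It remains to show that $x=\psi^{-1}c_1(M')-c_1(M)$ lies in $2L$. We have $\eta_v(c_1)=1-u-u'$, and matched nodes have the same pair $\{u,u'\}$ up to a common sign. At a double node $\eta_e(x)=t_e(x)=0$. So every $\eta_\xi(x)$ is divisible by $2k'$. It follows that $t_i(x)$ is even for each inner edge with $|u_i|\le k'$.

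An inner edge with $|u_i|>k'$ links two simple nodes. It is matched with an edge of $\Pc'$, and $\psi$ preserves $t_i$ up to sign. Now $\kappa_iu_i=-u_{i-1}-u_{i+1}$, and $u_{i-1}u_{i+1}<0$ exactly when the edge contains the top vertex. So matched edges have the same $|\kappa_i|$, and $t_i(x)$ is again even. Thus $\psi$ preserves $w_2$, and Theorem \ref{thm:wj} completes the proof.
\end{proof}

\begin{theorem}\label{thm:class}
Let $M$ and $M'$ be multiplicity free $\U(2)$-manifolds with trivial principal isotropy group.
\begin{enumerate}[(a)]
\item Suppose that $b_2(M)\ge4$, or that both polygons have an edge in the wall. Then $M$ and $M'$ are diffeomorphic if and only if their diagrams are isomorphic.
\item If $b_2(M)\le3$, then $M$ is diffeomorphic to a member of exactly one of the following families, and the parameter $e$ or $d$ is unique.
\begin{itemize}
\item For $b_2=1$: $\PP^3$; $Q^3$.
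\item For $b_2=2$: the two $\PP^2$-bundles over $S^2$; the bundles $\PP(\mathcal O\oplus\mathcal O(e))$ over $\PP^2$ with $e\ge1$; the $X_e$ with $e\ge0$, $e\ne2$.
\item For $b_2=3$: the manifolds of type II, classified by (a); the three-stage Bott manifolds, classified in \cite{cms}; the $S_d$ with $d$ odd; the $G_e$ with $e=0$ or $e\ge3$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $k=1$, and one implication in (a) is Lemma \ref{lem:diagram}. Conversely, suppose the cohomology rings are isomorphic. By Lemmas \ref{lem:cubic} and \ref{lem:mod}, both polygons or neither have an edge in the wall, and the nodes and the links with $|w|\ge2$ correspond.

It remains to recover the labels of the double nodes. In type II, the form $g_e=3t_e-\kappa_eh_e$ is divisible by $3$ if and only if $\kappa_e$ is. In types I and III, the subspaces $R_\xi\subset(L\otimes\Q)^*$ satisfy a single linear relation up to scale, namely $\sum_\xi\tau(x_\xi)=0$. There is a simple node $v$, and $F_v$ determines $\tau(x_v)$, which fixes the scale. So $\tau(x_e)$ is determined. Hence so are $g_e-3\tau(x_e)=2\kappa_eh_e$ and $|\kappa_e|$.

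For (b), a quadrilateral of type II has weights $(1,\pm e,-1)$ with $e\geq0$. For $e=0$ its toric threefold is a $\PP^2$-bundle over $\PP^1$, and the label of the double node gives two diffeomorphism types. For $e\ge1$ it is $\PP(\mathcal O\oplus\mathcal O(e))$. The rest follows from (a), Lemma \ref{lem:cubic}(a) and Lemma \ref{lem:small}.
\end{proof}

\begin{remark}
The bound $b_2\ge4$ in (a) cannot be lowered. A parallelogram of type I with coprime weights $(a,b,-a,-b)$ has $b_2=3$ and $F=3z_1z_2(2z_3+az_1+bz_2)$. So its diffeomorphism type depends only on the parities of $a$ and $b$, while the diagrams vary.

For triangles, Lemma \ref{lem:small} shows that the four diffeomorphism types of \cite[Theorem 5.3]{gvw} remain the only ones for every finite principal isotropy group. Quadrilaterals already give infinitely many. Woodward's manifold is $X_3$, in agreement with \cite{gkz}.
\end{remark}

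\end{document}
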